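\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\XX}{\mathcal X}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Q}{\widetilde Q}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Global classical solutions of a three waves kinetic equation with a condensate, for large data with a Rayleigh--Jeans singularity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: We study the isotropic three waves kinetic equation associated with the 3-d cubic Schr\"odinger equation, coupled to the density of a condensate. Let the initial density $F_0\ge0$ have finite mass, and let $XF_0(X)$ be a Lipschitz function of $\sqrt X$ that is positive at the origin. Then the system has a unique classical solution, and this solution is global in time. No smallness or monotonicity is assumed. At all times $XF(\tau,X)=\lambda(\tau)+\mathcal O(\sqrt X)$ with $\lambda(\tau)>0$, and the condensate grows until it contains the whole mass. The exponent of the remainder is optimal, and the positivity at the origin is necessary in this class. The main step is a one-sided modulus of continuity that is propagated by the equation.

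\section{Introduction and main result.}

In the wave turbulence theory of the cubic Schr\"odinger equation in dimension three, the interactions between the waves and a condensate are described by the system (cf. \cite{DNPZ,E})
\begin{align}
&\frac{\partial F}{\partial\tau}(\tau,X)=n(\tau)\,\Q(F(\tau),F(\tau))(X),\label{S1}\\
&n'(\tau)=-n(\tau)\int_0^\infty\Q(F(\tau),F(\tau))(X)\sqrt X\,dX,\label{S2}\\
&\Q(F,F)(X)=X^{-1/2}\int_0^X\Big(F(X-Y)F(Y)-F(X)\big(F(X-Y)+F(Y)\big)\Big)dY\nonumber\\
&\hskip2cm+2X^{-1/2}\int_X^\infty\Big(\big(F(X)+F(Y-X)\big)F(Y)-F(X)F(Y-X)\Big)dY.\label{S3}
\end{align}
Here $n$ is the density of the condensate and $\sqrt XF$ is the density of waves of energy $X>0$. In the time variable $t=\int_0^\tau n(\sigma)d\sigma$, the function $f(t,X)=F(\tau,X)$ solves the closed equation
\begin{equation}\label{red}
\frac{\partial f}{\partial t}=\Q(f,f).
\end{equation}

Kierkels and Vel\'azquez \cite{KV} constructed global measure valued solutions of \eqref{red}. They proved that mass flows into the origin immediately and that all of it gets there as $t\to\infty$. Weak solutions of the bosonic analogue of the system are studied in \cite{CE}. These results do not describe $F$ pointwise near $X=0$. The expected behavior is that of a Rayleigh--Jeans equilibrium, $F\sim\lambda(\tau)/X$, and under this assumption Spohn \cite{S} found that the flux into the condensate is proportional to $\lambda^2$ (see also \cite{K}).

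The closest work to ours is that of Escobedo \cite{E}, which builds on the linear theory of \cite{E1,E2} (see \cite{BL} for the bosonic case). There, solutions with the expected behavior are constructed on a short time interval, for the data $F(0,X)=\phi(X/R)/X$, where $\phi$ is a nonincreasing cutoff function and $R$ is large. Uniqueness is not addressed. The recent global results of \cite{HST} and \cite{EM} concern, respectively, three waves equations with regularized kernels and the four waves equation near nonsingular equilibria, and do not apply to \eqref{S1}--\eqref{S3}.

We prove here that the problem is globally well posed for data of any size and shape. Let $\XX$ be the set of functions $F:(0,\infty)\to[0,\infty)$ such that, with $u(X)=XF(X)$,
\[
\Lambda(F)=\sup_{X\ne Y}\frac{|u(X)-u(Y)|}{|\sqrt X-\sqrt Y|}<\infty,\qquad
\Nn(F)=\int_0^\infty F(X)\sqrt X\,dX<\infty .
\]
As a function of $\sqrt X$, $u$ is then Lipschitz and integrable. So $u$ tends to zero at infinity, $M(F)=\sup u$ is finite, and $\lambda(F)=\lim_{X\to0}u(X)$ exists. All the integrals in \eqref{S2} and \eqref{S3} converge absolutely for $F\in\XX$ (Section \ref{SecQ}).

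A pair $(F,n)$ is a \emph{classical solution} on $[0,T)$ if $F$ and $\partial_\tau F$ are continuous on $[0,T)\times(0,\infty)$, $n\in C^1([0,T))$, $F(\tau)\in\XX$ with $M,\Lambda,\Nn$ bounded on compact subsets of $[0,T)$, and \eqref{S1}, \eqref{S2} hold at every point. Classical solutions of \eqref{red} are defined in the same way.

\begin{theo}\label{Th1}
Let $F_0\in\XX$, $F_0\not\equiv0$, and $n_0>0$.

\noindent
(a) If $\lambda(F_0)>0$, the system \eqref{S1}--\eqref{S3} has a classical solution $(F,n)$ on $[0,\infty)$ with data $(F_0,n_0)$. Every classical solution with these data is a restriction of it. The function $\lambda(\tau)=\lambda(F(\tau))$ is locally Lipschitz, $\lambda(\tau)\ge c/(1+\tau)$ for some $c>0$, and for all $T>0$,
\begin{equation}\label{asy}
\sup_{0\le\tau\le T,\ X>0}\left(\frac{|XF(\tau,X)-\lambda(\tau)|}{\sqrt X}+X|\partial_\tau F(\tau,X)|\right)<\infty .
\end{equation}
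If $X^{1+q}F_0$ is bounded for some $q>0$, then $X^{1+q}F$ is bounded on $[0,T]\times(0,\infty)$. For all $\tau\ge0$,
\begin{align}
&n(\tau)=n_0\exp\left(\frac{\pi^2}6\int_0^\tau\lambda^2(s)ds\right),\qquad n(\tau)+\Nn(F(\tau))=n_0+\Nn(F_0),\label{nlaw}\\
&\int_0^\infty F(\tau,X)X^{3/2}dX=\int_0^\infty F_0(X)X^{3/2}dX=:E\in(0,\infty].\label{energy}
\end{align}
Finally, $\Nn(F(\tau))\to0$ as $\tau\to\infty$, and $\Nn(F(\tau))\le C\sqrt{E/(n_0\tau)}$ with an absolute constant $C$.

\noindent
(b) If $\lambda(F_0)=0$, there is no classical solution with data $(F_0,n_0)$ on any interval $[0,T)$.
\end{theo}

The proof does not linearize around an equilibrium. In terms of $u=Xf$, equation \eqref{red} reads
\begin{equation}\label{uform}
\frac{\partial u}{\partial t}=\frac2{\sqrt X}\int_0^\infty\big(f(|X-Y|)-f(X+Y)\big)\big(u(Y)-u(X)\big)dY .
\end{equation}
This would give a maximum principle if $f$ were nonincreasing. In general the kernel has no sign, and the factor $X^{-1/2}$ rules out a direct use of Gronwall's lemma. The main point of the paper is that the one-sided inequality
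\begin{equation}\label{onesided}
1+f(t,X)\le\big(1+A(t)(X-Y)^{1/20}\big)\big(1+f(t,Y)\big),\qquad 0<Y<X,
\end{equation}
is propagated, with $A(t)$ finite for all $t$ and independent of any upper bound on the solution. So $f$ is almost nonincreasing at small scales, which is enough to bound $u$, then its oscillation at the origin, and then its derivative. The idea of propagating a modulus of continuity in order to treat large data is due to Kiselev, Nazarov and Volberg \cite{KNV}. The oscillation is estimated by doubling the variables, in the manner of Ishii and Lions \cite{IL}.

\subsection{Functional setting}
Theorem \ref{Th1} is deduced from the following result on equation \eqref{red}.

\begin{theo}\label{Th2}
Let $F_0\in\XX$ with $\lambda(F_0)>0$. Then \eqref{red} has a unique classical solution $f$ on $[0,\infty)$ with $f(0)=F_0$. It satisfies $\lambda(f(t))\ge c/(1+t)$ for some $c>0$. The function $Xf(t,X)$ is Lipschitz in $(t,\sqrt X)$ on $[0,T]\times(0,\infty)$ for all $T$, and $X^{1+q}f$ is bounded on that set if $X^{1+q}F_0$ is bounded, $q>0$.
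\end{theo}

The solution depends continuously on the data (Proposition \ref{stab}). It is obtained as a limit of solutions carried by the lattices $\{h,2h,3h,\dots\}$, on which the collision operator keeps its algebraic structure. Measure solutions carried by a lattice appear in \cite{EV} for the four waves equation.

\begin{rem}[\upshape\bfseries On the initial data]
The data of \cite{E} belong to $\XX$ and have $\lambda(F_0)=1$, for every $R>0$. The remainder $XF-\lambda\phi(X/R)$ is bounded in \cite{E} by $X^r$ near the origin, with $r<1/2$, and by $X^{-q}$ at infinity, with $q<3$. Theorem \ref{Th1} gives $r=1/2$ and all $q$, on every bounded time interval. It also allows data that oscillate or vanish on intervals, so it settles the question on more general data raised in \cite[Remark 1.3]{E}.
\end{rem}

\begin{rem}[\upshape\bfseries On regularity]
The exponent in \eqref{asy} cannot be improved, for any of these solutions. If $XF-\lambda(\tau)=o(\sqrt X)$ for all $\tau\ge\tau_0$, then $\lambda$ is constant for $\tau\geq\tau_0$ by Lemma \ref{point}. This is impossible, because $\lambda>0$ and $n$ is bounded.
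\end{rem}

\begin{rem}[\upshape\bfseries On the flux]
The constant in \eqref{nlaw} is printed as $\pi^2/3$ in \cite{E}. With the normalization \eqref{S3} its value is $\pi^2/6$, as computed in Lemma \ref{flux}. The same value is found in \cite[Section 6]{CE}.
\end{rem}

\begin{rem}[\upshape\bfseries On what is not proved]
Uniqueness is proved among classical solutions only. Part (b) is a form of the instantaneous condensation of \cite{KV}. We do not know whether, in that case, the weak solutions of \cite{KV} belong to $\XX$ at positive times.
\end{rem}

{\bf Plan of the paper.} Section \ref{SecQ} contains the properties of $\Q$ on $\XX$ and the proof of uniqueness. The discrete system is introduced and bounded from below in Section \ref{SecD}. The discrete form of \eqref{onesided} is proved in Section \ref{SecM}. Section \ref{SecU} gives the bounds on $u$ and on its oscillation, and Section \ref{SecP} the bound on its differences. Theorems \ref{Th2} and \ref{Th1} are proved in Sections \ref{SecT2} and \ref{SecT1}. Some sums are evaluated in the Appendix.

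\section{About the operator $\Q$.}\label{SecQ}
In this Section $C$ is an absolute constant. Denote
\begin{align*}
\delta^2_YF(X)&=F(X+Y)+F(X-Y)-2F(X),\qquad 0<Y<X,\\
D_YF(X)&=F(X+Y)+\1_{Y<X/2}F(X-Y)-2\cdot\1_{Y<X}F(X),\qquad Y>0 .
\end{align*}
For locally Lipschitz functions $F,G$ that are $\mathcal O(Y^{-5/4}+Y^{-3/4})$, the integral
\[
B(F,G)(X)=\int_0^\infty\big(F(Y)D_YG(X)+G(Y)D_YF(X)\big)dY
\]
converges absolutely. If $F\in\XX$, the two integrands in \eqref{S3} are bounded functions of $Y$, and $F$ is integrable at infinity. Folding the first integral at $X/2$ and translating the second one gives $\sqrt X\,\Q(F,F)=B(F,F)$. At a point where $G(X)=0$, a change of variables gives
\begin{equation}\label{Bzero}
B(F,G)(X)=\int_0^XG(Y)\,\delta_Y^2F(X)\,dY+\int_X^\infty G(Y)\big(F(Y-X)+F(Y+X)\big)dY .
\end{equation}
The integrands in \eqref{S3} vanish for $F_*(Y)=1/Y$, so $B(F_*,F_*)=0$. By \eqref{Bzero},
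\begin{equation}\label{lin}
XB(F_*,vF_*)(X)=\int_0^\infty\big(v(Xs)-v(X)\big)\kappa(s)\,ds,\qquad\kappa(s)=\frac{2\min(1,s)}{|1-s^2|}.
\end{equation}
Up to the factor $\sqrt X$, this is the operator $\mathscr L$ of \cite{E}. For $v=Y^\gamma$ and $|\gamma|<1$, it equals $c_\gamma X^\gamma$, where
\begin{equation}\label{cgamma}
c_\gamma=\int_0^\infty(s^\gamma-1)\kappa(s)ds=2\int_0^1\frac{(s^{-\gamma}-1)(1-s^{1+\gamma})}{1-s^2}ds
\end{equation}
has the sign of $\gamma$.

\begin{lem}\label{point}
Let $F\in\XX$, and write $u,M,\Lambda,\lambda$ for the associated quantities.

\noindent
(i) $|X\Q(F,F)|\le CM\Lambda$ and $\limsup_{X\to0}|X\Q(F,F)|\le C\lambda\Lambda$. If $u-\lambda=o(\sqrt X)$, this upper limit is zero.

\noindent
(ii) $\delta^2_YF(X)\ge-3\Lambda YX^{-3/2}$ for $0<Y<X$.
\end{lem}
\begin{proof}
Let $\mu=u(X)$ and $v(s)=u(Xs)-\mu$. Expanding $B(F,F)$ around $\mu F_*$,
\[
X\Q(F,F)=\frac2{\sqrt X}\left(\mu\int_0^\infty v\kappa\,ds+\int_0^{1/2}\frac{v(s)v(1-s)}{s(1-s)}ds+\int_0^\infty\frac{v(s)v(1+s)}{s(1+s)}ds\right).
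\]
We have $|v(s)|\le\Lambda\sqrt X|\sqrt s-1|$. In the last two integrals we use this for $v(1\pm s)$, while the factor $v(s)$ is bounded by $M$ and tends to zero with $X$. Then (i) follows by dominated convergence.

For (ii), let $s=Y/X$ and $b=(\mu-u(X-Y))_+\le\min(\mu,\Lambda s\sqrt X)$. Then
\[
\delta^2_YF(X)=\frac{2\mu Y^2}{X(X^2-Y^2)}+\frac{u(X-Y)-\mu}{X-Y}+\frac{u(X+Y)-\mu}{X+Y}
\ge\frac{b(s^2-1)}{X(1-s)}-\frac{\Lambda s}{\sqrt X}\ge-\frac{3\Lambda s}{\sqrt X}.\qedhere
\]
\end{proof}

The weak formulation and the test functions in the next proof are those of \cite{KV}.

\begin{lem}\label{flux}
For $F\in\XX$, the norm of $B(F,F)$ in $L^1(0,\infty)$ is bounded in terms of $M,\Lambda,\Nn$. Moreover, for $a>0$,
\begin{align*}
&\int_0^\infty B(F,F)\,dX=-\frac{\pi^2}6\lambda^2,\qquad\int_0^\infty\min(X,a)B(F,F)\,dX=-J(F,a),\\
&J(F,a)=2\iint_{0<Y<X}\big(Y-|X-a|\big)_+F(X)F(Y)\,dXdY .
\end{align*}
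\end{lem}
\begin{proof}
We have $|F'|\le\Lambda X^{-3/2}+MX^{-2}$. For each $\delta>0$, the integral $\int_\delta^\infty|D_YF(X)|dX$ is therefore $\mathcal O(Y)$ when $Y<\delta/2$, and it is at most $4\int_{\delta/2}^\infty F$ otherwise. So $F(Y)D_YF(X)$ is integrable on $\{X>\delta,\,Y>0\}$. With Lemma \ref{point}(i), this gives the $L^1$ bound. For $X\le1$ we also have $\int F(Y)|D_YF(X)|dY=\mathcal O(1/X)$. Fubini's theorem then applies to $\varphi=\1_{(\delta,\infty)}$ and to $\varphi=\min(X,a)$, and yields
\[
\int_0^\infty\varphi\,B(F,F)\,dX=2\iint_{0<Y<X}F(X)F(Y)\,\delta^2_Y\varphi(X)\,dXdY .
\]
The second choice gives $-J(F,a)$. The first one gives, after scaling by $\delta$,
\[
2\iint_{0<Y<X}\frac{u(\delta X)u(\delta Y)}{XY}\big(\1_{X<1<X+Y}-\1_{X-Y<1<X}\big)dXdY .
\]
The integrals of $1/(XY)$ over the two regions are
\[
\frac12\int_0^1\log\frac1{1-X}\,\frac{dX}X=\frac{\pi^2}{12},\qquad\int_1^\infty\log\frac X{X-1}\,\frac{dX}X=\frac{\pi^2}6 .
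\]
The limit as $\delta\to0$ is thus $-\pi^2\lambda^2/6$.
\end{proof}

\begin{prop}\label{stab}
Let $f,\tilde f$ be classical solutions of \eqref{red}, and let $M,\Lambda$ be bounds for both of them on $[0,T]$. Then, for $t\le T$,
\[
\sup_{X>0}X|f(t,X)-\tilde f(t,X)|\le e^{C(M+\Lambda)t}\sup_{X>0}X|f(0,X)-\tilde f(0,X)| .
\]
\end{prop}
\begin{proof}
Let $g=f-\tilde f$ and $\bar f=(f+\tilde f)/2$, so that $\partial_tg=2X^{-1/2}B(\bar f,g)$. For $\epsilon>0$ put $V(Y)=Y^{-1}(1+\epsilon Y^{-1/4}+\epsilon Y^{1/4})$. Given $X$, write $\bar f=\mu F_*+e$ with $e(X)=0$, $0\le\mu\le M$ and $|e(Y)|\le\Lambda|\sqrt Y-\sqrt X|/Y$. Since $c_{-1/4}<0$, we have $B(F_*,V)\le c_{1/4}\sqrt XV$. Applying \eqref{Bzero} to each of the three powers in $V$ and scaling gives $|B(V,e)(X)|\le C\Lambda\sqrt XV(X)$. Hence
\[
B(\bar f,V)\le C(M+\Lambda)\sqrt X\,V .
\]
Let $a(t)=a_0e^{C'(M+\Lambda)t}$ with $a_0>\sup X|g(0,X)|$. The ratio $|g|/V$ tends to zero as $X\to0$ and as $X\to\infty$, uniformly in $t$. So if $|g|<aV$ fails, there are a first time and a point $X$ at which, say, $g=aV$. The function $G=aV-g$ vanishes at $X$ and satisfies $0\le G\le2aV$. By \eqref{Bzero} and Lemma \ref{point}(ii),
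\[
B(\bar f,G)(X)\ge-6\Lambda aX^{-3/2}\int_0^XYV(Y)dY\ge-8\Lambda a\sqrt X\,V(X).
\]
Then $\partial_tg\le C(M+\Lambda)aV<a'V$ at that point if $C'>C$, which is a contradiction. We conclude by letting $\epsilon\to0$ and $a_0\to\sup X|g(0,X)|$.
\end{proof}

\section{The discrete system and its lower bound.}\label{SecD}
In Sections \ref{SecD}--\ref{SecT2} we fix $F_0\in\XX$, with $u_0=XF_0$ and associated quantities $M_0,\Lambda_0,\Nn_0$ and $\lambda_0>0$. Let
\[
R=\min\big(1,(\lambda_0/5\Lambda_0)^2\big),\qquad h=R/l,\qquad X_k=hk,
\]
where $l\ge2$ is an integer. All indices are positive integers. Consider the system
\begin{equation}\label{disc}
\dot f_k=X_k^{-1/2}B_k,\qquad B_k=\sum_{j<k}f_jf_{k-j}+2\sum_jf_jf_{j+k}-4f_k\sum_{j<k}f_j-2f_k^2 .
\end{equation}
We write $u_k=kf_k$, which approximates $u(X_k)$, and take $u_k(0)=(u_0(X_k)-\Lambda_0\sqrt h)_+$. This sequence is finitely supported, and $u_k(0)\le u_0$ on $(X_{k-1},X_k)$, where $X_0=0$.

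For the norms $\|f\|_r=\sum k^r|f_k|$, $r\ge0$, the quadratic map $B$ is locally Lipschitz and $\|B\|_r\le C_r\|f\|_0\|f\|_r$. Nonnegativity is preserved, because the negative terms of $B_k$ contain the factor $f_k$. Since $\sum B_k=-\sum f_k^2$, we have
\begin{equation}\label{mass}
\sum_k\sqrt{X_k}f_k(t)\le h\sum_kX_k^{-1/2}u_k(0)\le\Nn_0 .
\end{equation}
So \eqref{disc} has a global nonnegative solution. It decays faster than any power of $k$, uniformly on bounded time intervals, for each fixed $h$.

Writing $u_j=jf_j$ and shifting indices, one checks that $\dot u_k=2X_k^{-1/2}N_k$, where
\begin{equation}\label{Nk}
N_k=\frac k2B_k=\sum_{j\ne k}\big(f_{|k-j|}-f_{k+j}\big)(u_j-u_k).
\end{equation}
The discrete analogue of \eqref{lin} is
\[
(Lv)_k=\sum_{j\ne k}\Big(\frac1{|k-j|}-\frac1{k+j}\Big)(v_j-v_k)=\frac1k\sum_{j\ne k}\kappa(j/k)(v_j-v_k).
\]
The following lemma is proved in the Appendix.

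\begin{lem}\label{powers}
For $0<\gamma<1$ we have $L(j^\gamma)_k=\ell_\gamma(k)k^\gamma$, with $\ell_\gamma(k)\ge\gamma/3$ and $|\ell_\gamma(k)-c_\gamma|\le C_\gamma k^{-2}$. Moreover $L(j^{-1})_k=-k^{-2}$.
\end{lem}

We now fix $T>0$. The positive constants $C,c$ may depend on $F_0$ and $T$, but never on $h$, on $t\in[0,T]$ or on the indices. Each estimate below is a family of inequalities that are strict at $t=0$, and only finitely many of which can become equalities on $[0,T]$. It is therefore enough to exclude a first time of contact.

\begin{prop}\label{lower}
For all $t\ge0$, $u_k(t)\ge m(t)(1-X_k/R)_+$, where $m(t)=(2/\lambda_0+9R^{-1/2}t)^{-1}$.
\end{prop}
\begin{proof}
Let $\underline u_j=m(1-j/l)_+$ and $\underline f_j=\underline u_j/j$. Both sequences are convex and nonincreasing. For $k<l$ we have $u_k(0)\ge3\lambda_0/5>m(0)$. At a first contact, at some $k<l$, the sequence $g=f-\underline f$ is nonnegative and $g_k=0$. Denoting by $\underline B_k$, $\underline N_k$ the quantities associated with $\underline f$,
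\begin{align*}
B_k-\underline B_k={}&2\sum_{j<k}g_j\big(\underline f_{k-j}+\underline f_{k+j}-2\underline f_k\big)+2\sum_{j>k}g_j\big(\underline f_{j-k}+\underline f_{j+k}\big)\\
&+\sum_{j<k}g_jg_{k-j}+2\sum_jg_jg_{j+k}\ \ge0 .
\end{align*}
By \eqref{Nk} and the inequality $1+\log z\le2\sqrt z$,
\begin{align*}
\underline N_k&=\sum_{j<k}\underline f_j(\underline u_{k+j}+\underline u_{k-j}-2\underline u_k)+\underline f_k(\underline u_{2k}-\underline u_k)+\sum_{j>k}\underline f_j(\underline u_{j+k}-\underline u_{j-k})\\
&\ge-\frac{2km}l\,\underline u_k\sum_{j=k}^l\frac1j\ge-4m\,\underline u_k\sqrt{k/l}.
\end{align*}
So $\dot u_k\ge-8R^{-1/2}m\,\underline u_k>\dot{\underline u}_k$, which is a contradiction.
\end{proof}

In particular, with $m_T=\frac12\min(m(T),R)$, we have on $[0,T]$
\begin{equation}\label{mT}
u_k\ge m_T\quad\text{if }X_k\le R/2,\qquad u_k+X_k\ge m_T\quad\text{for all }k .
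\end{equation}

\section{The one-sided estimate.}\label{SecM}
Let $\alpha=1/20$ and $\Phi_k=f_k+h=(u_k+X_k)/k$.

\begin{prop}\label{modulus}
There is $A_T$, independent of $h$, such that $\Phi_{k+d}\le(1+A_TX_d^\alpha)\Phi_k$ on $[0,T]$ for all $k,d$. In particular, if $u_k>0$,
\begin{equation}\label{almost}
f_i\ge\Big(1-A_TX_k^\alpha\big(1+X_k/u_k\big)\Big)f_k\qquad\text{for all }i<k .
\end{equation}
\end{prop}

The proof compares the collision terms at two points where the modulus is attained. The difficulty is that the lower point evolves faster, because of the factor $X_k^{-1/2}$.

\begin{lem}\label{key}
Let $A\ge1$, $\omega(s)=A(hs)^\alpha$ and $K(s)=1+\omega(s)$ for $s\ge0$. Suppose that $f\ge0$ satisfies $\sum\sqrt{X_j}f_j\le\Nn_0$, that $\Phi_{j+s}\le K(s)\Phi_j$ for all $j,s$, and that $\Phi_x=K(d)\Phi_y$ for some $x=y+d$. Then
\[
X_x^{-1/2}B_x-K(d)X_y^{-1/2}B_y\le2\,\omega(d)\Big(\frac{\Nn_0}y+(1+\Nn_0)\Phi_y\Big).
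\]
\end{lem}
\begin{proof}
Write
\[
K=K(d),\qquad\varepsilon=h\,\omega(d),\qquad\sigma_j=K\Phi_j-\Phi_{j+d}\ge0,\qquad\mu(j)=\frac K{K(j+d)}\le1 .
\]
Then $Kf_j-f_{j+d}=\sigma_j-\varepsilon$ and $f_x=Kf_y+\varepsilon$. The hypotheses give
\begin{align}
&\Phi_{y-j}\ge\mu(j)\Phi_y&&(j<y),\label{k1}\\
&\Phi_{y+j}\ge\frac K{K(d-j)}\Phi_y\ge\Phi_y,\qquad\Phi_{x-j}\le K(d-j)\Phi_y&&(j\le d).\label{k2}
\end{align}
Since $K(\cdot)$ is concave,
\begin{equation}\label{k3}
K\mu(j)\ge K(d-j),\qquad\frac K{K(d-j)}+\mu(j)\ge2\qquad(j\le d).
\end{equation}

\emph{Step 1: the difference $KB_y-B_x$.} Splitting the sum $\sum_{j<x}f_jf_{x-j}$ at $j=d$, we obtain
\begin{align*}
KB_y-B_x={}&\sum_{j<y}(\sigma_j-\varepsilon)f_{y-j}-\sum_{j\le d}f_jf_{x-j}+2\sum_jf_j(\sigma_{y+j}-\varepsilon)\\
&+4\varepsilon\sum_{j<y}f_j+4f_x\sum_{y\le j<x}f_j+2(f_x^2-Kf_y^2).
\end{align*}
The last term is nonnegative. Let $\eta_j=(\mu(j)\Phi_y-h)_+\le f_y$. By \eqref{k1}, $\sigma_jf_{y-j}\ge\sigma_j\eta_j\ge(Kf_j-f_{j+d})\eta_j$. Therefore
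\begin{align*}
&KB_y-B_x\ge\sum_{j<x}\gamma_jf_j+2\sum_jf_j\sigma_{y+j}-2\varepsilon\sum_{j\ge y}f_j,\\
&\gamma_j=(K\eta_j+\varepsilon)\1_{j<y}+4f_x\1_{j\ge y}-f_{x-j}\1_{j\le d}-\eta_{j-d}\1_{j>d}.
\end{align*}
Note that $K\eta_j+\varepsilon\ge\max(K\mu(j)\Phi_y-h,\ \varepsilon)$. There are three cases.

If $j<y$ and $j\le d$, then $\gamma_j\ge0$ by \eqref{k2} and \eqref{k3}.

If $d<j<y$, then $\gamma_j\ge\Phi_yD(j)$, where $D(j)=K\mu(j)-\mu(j-d)$. This is immediate when $\eta_{j-d}>0$. When $\eta_{j-d}=0$, we have $\gamma_j\ge\varepsilon\ge\omega(d)\mu(j-d)\Phi_y\ge\Phi_yD(j)$.

If $y\le j<x$, the subtracted term is at most $f_x$ and $f_j\ge f_y$, by \eqref{k2}. So $\gamma_jf_j\ge3Kf_y^2$.

We have shown that
\begin{equation}\label{step1}
KB_y-B_x\ge\Phi_y\sum_{d<j<y}D(j)f_j+2\sum_jf_j\sigma_{y+j}+3Kdf_y^2-2\varepsilon\sum_{j\ge y}f_j .
\end{equation}

\emph{Step 2: a lower bound for $B_y$.} Dropping the terms $f_jf_{j+y}$ with $j\ge y$,
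\[
B_y\ge\sum_{j<y}(f_j-f_y)(f_{y-j}-f_y)+2\sum_{j<y}f_j(\Phi_{y+j}-\Phi_y)-(y+1)f_y^2 .
\]
We use $ab\ge-a_+b_--a_-b_+$ in the first sum, together with $(f_{y-j}-f_y)_-\le(1-\mu(j))\Phi_y$. This gives
\[
B_y\ge-2yf_y^2-2\sum_{j<y}f_j\big((1-\mu(j))\Phi_y+\Phi_y-\Phi_{y+j}\big).
\]
For $j\le d$ the bracket is nonpositive, by \eqref{k2} and \eqref{k3}. So, with $z_j=(\Phi_y-\Phi_{y+j})_+\le\Phi_y$,
\begin{equation}\label{step2}
B_y\ge-2yf_y^2-2\sum_{d<j<y}f_j\big((1-\mu(j))\Phi_y+z_j\big).
\end{equation}

\emph{Step 3: the two rates.} Let $r=d/y$ and $\theta=\sqrt{1+r}-1\le r/2$. The quantity to be estimated is $-X_x^{-1/2}\mathcal E$, where
\[
\mathcal E=KB_y-B_x+\theta KB_y .
\]
The term $3Kdf_y^2$ in \eqref{step1} absorbs $2\theta Kyf_y^2$. If there is no $j$ with $d<j<y$, we get $\mathcal E\ge-2\varepsilon\sum_{j\ge y}f_j$, and the lemma follows from the first bound in \eqref{k6} below. We assume from now on that $r<1$.

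We have $K(\Phi_i-\Phi_{i+d})\le\sigma_i$ for all $i$, and $\Phi_{y+i}\ge\Phi_y$ for $i\le d$. By telescoping, $Kz_j\le\sum\sigma_{y+i}$, where $i$ runs over the positive integers $j-d,j-2d,\dots$. Each $i$ occurs for at most $1/r$ values of $j<y$, and for these values $(f_j-h\omega(y))_+\le K(y)f_i$. Hence
\begin{equation}\label{k4}
2\theta K\sum_{d<j<y}(f_j-h\omega(y))_+\,z_j\le K(y)\sum_if_i\sigma_{y+i}.
\end{equation}
Let $\chi=\min(1,2/K(y))$, and split
\[
f_j=\chi(f_j-h\omega(y))_++\chi\min(f_j,h\omega(y))+(1-\chi)f_j
\]
in the product $f_jz_j$. From \eqref{step1}, \eqref{step2} and \eqref{k4},
\begin{align}
\mathcal E\ge{}&\Phi_y\sum_{d<j<y}f_j\Big(D(j)-2\theta K\big(2-\mu(j)-\chi\big)\Big)\nonumber\\
&-2\theta K\chi\,\Phi_y\sum_{j<y}\min(f_j,h\omega(y))-2\varepsilon\sum_{j\ge y}f_j .\label{k5}
\end{align}

\emph{Step 4: the first sum in \eqref{k5} is nonnegative.} For $d<j<y$, let $a=\omega(d)$, $b=\omega(j)$, $c=\omega(j+d)$ and $c^*=\omega(y+d)\ge c$. By concavity, $c-b\le\alpha bd/j\le\alpha a$. So
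\[
\frac{D(j)}K=\frac{1+a}{1+c}-\frac1{1+b}=\frac{ab+a-(c-b)}{(1+b)(1+c)}\ge\frac{(1-\alpha)a}{1+c}.
\]
On the other hand,
\[
1-\mu(j)=\frac{c-a}{1+c},\qquad1-\chi\le\frac{\omega(y)}{1+\omega(y)}\le\frac{c^*}{1+c},\qquad c^*=a\Big(1+\frac1r\Big)^\alpha\le a\Big(1+\frac\alpha r\Big).
\]
It follows that
\[
2\theta\big(2-\mu(j)-\chi\big)\le\frac{2\theta(2c^*-a)}{1+c}\le\frac{(2\sqrt2-2+2\alpha)\,a}{1+c}.
\]
For $\alpha=1/20$ we have $2\sqrt2-2+2\alpha<0.93<1-\alpha$, which proves the claim.

\emph{Step 5: the remaining terms.} The mass bound gives
\begin{equation}\label{k6}
\sum_{j\ge y}f_j\le\Nn_0X_y^{-1/2},\qquad\sum_{j<y}\min(f_j,h\omega(y))\le(1+\Nn_0)\,\omega(y)\sqrt{X_y}.
\end{equation}
The second inequality is clear if $X_y\le1$. If $X_y>1$, split the sum at $X_j=1$ and use $\omega(y)\ge1$. Finally $2\theta K\chi\,\omega(y)\le2r\,\omega(y)\le2\omega(d)$, and the lemma follows from \eqref{k5}.
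\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{modulus}]
By \eqref{mT}, $1/y\le\Phi_y/m_T$. At $t=0$,
\[
\Phi_{y+d}-\Phi_y\le\frac{\min(\Lambda_0\sqrt{X_d},M_0)}y\le\frac{\Lambda_0+M_0}{m_T}X_d^\alpha\,\Phi_y .
\]
Take $A(t)=A_0e^{C_1t}$, with $A_0=1+(\Lambda_0+M_0)/m_T$ and $C_1>2(\Nn_0/m_T+1+\Nn_0)$. The inequalities $\Phi_{y+d}<(1+A(t)X_d^\alpha)\Phi_y$ hold at $t=0$, and can fail only where $f_{y+d}\ge h^{1+\alpha}$. At a first contact, Lemma \ref{key} gives
\[
\frac d{dt}\big(\Phi_x-K(d)\Phi_y\big)\le\omega(d)\Phi_y\Big(\frac{2\Nn_0}{m_T}+2(1+\Nn_0)-C_1\Big)<0,
\]
which is a contradiction. We take $A_T=A(T)$. Then \eqref{almost} follows from $\Phi_i\ge(1-A_TX_k^\alpha)\Phi_k$.
\end{proof}

\section{Estimates of $u$ and of its oscillation.}\label{SecU}
Denote
\[
\kappa_*(s)=\frac s{1+s}\quad(s<1),\qquad\kappa_*(s)=\frac1{s(1+s)}\quad(s>1),\qquad\Theta(s)=|\log s|(1+s)^{1/4},
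\]
so that $|s^\gamma-1|\le\gamma\Theta(s)$ for $0<\gamma\le1/4$. For a function $\psi$ and a sequence $g$, write
\[
\langle\psi g\rangle_k=\frac1k\sum_{j\ne k}\psi(j/k)g_j,\qquad\langle\psi\rangle_k=\frac1k\sum_{j\ne k}\psi(j/k).
\]
By comparison with an integral, $\langle\psi\rangle_k$ is bounded uniformly in $k$ if $\psi$ is $\mathcal O(s^{-1-\delta})$ at infinity for some $\delta>0$, and is locally bounded except for powers of logarithms at $s=0$ and $s=1$.

The next lemma shows that, at a point of contact with a slowly varying barrier, $N_k$ is controlled by the linear operator $L$, however large the oscillation of $u$ is.

\begin{lem}\label{touch}
Let $\mu=u_k>0$, $\Gamma\ge1$ and $\epsilon>0$. Suppose that $0\le u_j\le\Gamma\mu$ for all $j$, and that $f_i\ge(1-\epsilon)f_k$ for $i<k$. Let $\phi$ be a sequence such that $|\phi_j|\le\epsilon\mu\,\Theta(j/k)$ and, for one choice of sign, $g_j:=\phi_j\mp(u_j-u_k)\ge0$ for all $j$. Then, with an absolute constant $C$,
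\[
\pm N_k\le\mu(L\phi)_k-\frac\mu2\langle\kappa_*g\rangle_k+C\,\Gamma\epsilon^2\mu^2 .
\]
\end{lem}
\begin{proof}
Let $v=u-\mu$. Insert $f_i=\mu/i+v_i/i$ in \eqref{Nk}, and shift the index in the terms that contain $v_{k+j}$; the boundary terms at infinity vanish. We obtain $N_k=\sum_{j\ne k}\tilde\kappa_jv_j$, where
\[
\tilde\kappa_j=\frac\mu k\kappa(j/k)+e_j,\qquad e_j=\frac{v_{k-j}}{k-j}\quad(j<k),\qquad e_j=\frac{k\,v_{j-k}}{j(j-k)}\quad(j>k).
\]
The same kernel may be written as
\[
\tilde\kappa_j=\frac\mu k\kappa_*(j/k)+(f_{k-j}-f_k)\1_{j<k}+\frac kjf_{j-k}\1_{j>k}\ \ge\ \frac\mu k\big(\kappa_*(j/k)-\epsilon\1_{j<k}\big).
\]
Since $\pm v=\phi-g$, we use the first form on $\phi$ and the second one on $g$:
\[
\pm N_k\le\mu(L\phi)_k-\mu\langle\kappa_*g\rangle_k+\sum_{j\ne k}e_j\phi_j+\epsilon\mu\langle\1_{s<1}\,g\rangle_k .
\]
Let $g'=\min(g,\Gamma\mu)$. As $|v|\le\Gamma\mu$, both $|v|$ and $g$ are at most $|\phi|+g'$. So the last two terms add up to at most $\epsilon\mu\langle w(|\phi|+g')\rangle_k$, where
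\[
w(s)=\Big(1+\frac{\Theta(1-s)}s\Big)\1_{s<1}+\frac{\Theta(1+s)}{s(1+s)} .
\]
The function $w$ is bounded on $(0,1/2]$, has a logarithmic singularity at $s=1$, and is $\mathcal O(s^{-7/4}\log s)$ at infinity. Hence $\langle w|\phi|\rangle_k\le C\epsilon\mu$. Moreover
\[
\epsilon\mu\langle wg'\rangle_k\le\frac\mu2\langle\kappa_*g\rangle_k+\Gamma\mu^2\big\langle(\epsilon w-\kappa_*/2)_+\big\rangle_k .
\]
The function $(\epsilon w-\kappa_*/2)_+$ is at most $(C\epsilon-s/4)_+$ for $s\le1/2$, and at most $\epsilon^2w^2/\kappa_*$ for $s>1/2$. So the last average is at most $C\epsilon^2$.
\end{proof}

\subsection{The upper bound.}
\begin{prop}\label{upper}
Let $q\ge0$ be such that $(1+X)^qu_0$ is bounded. Then $u_k\le C(1+X_k)^{-q}$ on $[0,T]$, where $C$ may also depend on $q$.
\end{prop}
\begin{proof}
Let $W(X)=(2-\min(1,X)^\alpha)(1+X)^{-q}$. This function is nonincreasing, $|W'|\le CX^{\alpha-1}$ and $|XW'|\le CW$. Also, $W(X)+X^\alpha$ is a Lipschitz function of $\sqrt X$. We prove that $u_k<M(t)W(X_k)$, where $M(t)=M_1e^{C_2t}$ and $M_1\ge1$ is such that this holds at $t=0$. Suppose that there is a first contact at $k$, and let $X=X_k$.

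If $X\le1$, we apply Lemma \ref{touch} with the upper sign and $\phi_j=M(W(X_j)-W(X))$. Here $2^{-q}M\le\mu\le2M$ and $\Gamma=2^{q+1}$. By \eqref{almost} and the bound on $W'$, we may take $\epsilon=CX^\alpha$. By Lemma \ref{powers}, $(L\phi)_k\le M(-\frac\alpha3X^\alpha+C\sqrt X)$. So
\[
N_k\le\mu M\Big(-\frac\alpha3X^\alpha+CX^{2\alpha}\Big).
\]
This is negative for $X\le\xi$, where $\xi\in(0,1]$ does not depend on $h$ or $M$. A contact with $X\le\xi$ is thus impossible.

Let $X>\xi$. The sequence $MW(X_j)/j$ dominates $f$ and equals it at $j=k$. Hence $f_{k+j}\le f_k$ for all $j$, and $f_{k-j}\le(1+Cj/k)f_k$ for $j\le k/2$. By \eqref{disc} and \eqref{mass},
\[
B_k\le2f_k\Big(\sum_{j\le k/2}\big(1+Cj/k\big)f_j+\sum_jf_j-2\sum_{j<k}f_j\Big)\le Cf_k\sum_j\sqrt{j/k}\,f_j\le\frac{C\Nn_0f_k}{\sqrt X}.
\]
So $\dot u_k\le C\Nn_0\xi^{-1}u_k$, which is a contradiction if $C_2>C\Nn_0/\xi$.
\end{proof}

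We denote by $M_T$ the bound obtained for $q=0$.

\subsection{The oscillation at the origin.}
\begin{prop}\label{osc}
There are $\beta\in(0,\alpha]$ and $H>0$, independent of $h$, such that $|u_j-u_k|\le2H\max(X_j,X_k)^\beta$ on $[0,T]$.
\end{prop}
\begin{proof}
Let $\Omega(j,k)=2\max(X_j,X_k)^\beta-\min(X_j,X_k)^\beta$. We prove that $u_j-u_k<H\Omega(j,k)$. We choose first $\delta\in(0,1/2]$, then $\beta$, and then $H$; the constants $C,c$ in this proof depend on none of them. The conditions on $H$ are
\[
H>\Lambda_0+M_0,\qquad H\beta\ge1,\qquad(M_T/H)^{1/\beta}\le R/2 .
\]
The first one gives the claim at $t=0$. Suppose that $u_a-u_b=H\Omega(a,b)$ at a first time, and write $\{a,b\}=\{y,x\}$ with $y<x$. Then $HX_x^\beta\le M_T$. So $X_x\le R/2$, and $u_x,u_y\ge m_T$.

For $z\in\{a,b\}$, let $z'$ be the other point and
\[
\phi^z_j=H\big(\Omega(j,z')-\Omega(z,z')\big),\qquad g^z_j=\phi^z_j\mp(u_j-u_z)\ge0,
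\]
with the upper sign for $z=a$ and the lower sign for $z=b$. We have
\[
|\phi^z_j|\le2H|X_j^\beta-X_z^\beta|\le2\beta HX_z^\beta\,\Theta(j/z).
\]
By \eqref{almost} and $X_z^\alpha\le\beta HX_z^\beta$, Lemma \ref{touch} applies with $\Gamma=M_T/m_T$ and $\epsilon=C\beta HX_z^\beta$. As $HX_z^\beta\le M_T$, it gives
\begin{equation}\label{two}
\pm N_z\le u_z(L\phi^z)_z+C\beta^2HX_z^\beta-c\langle\kappa_*g^z\rangle_z,\qquad|(L\phi^z)_z|\le C\beta HX_z^\beta .
\end{equation}
To reach a contradiction, we show that $I=X_a^{-1/2}N_a-X_b^{-1/2}N_b$ is negative.

Suppose first that $y\le\delta x$. We have $\phi^y_j=-H(X_j^\beta-X_y^\beta)+3H(X_j^\beta-X_x^\beta)_+$. The second part contributes to $(L\phi^y)_y$ at most
\[
C\beta HX_x^\beta\sum_{j>x}\frac y{j^2}\Theta(j/x)\le C\beta HX_x^\beta\,\frac yx\le C\sqrt\delta\,\beta HX_y^\beta .
\]
By Lemma \ref{powers}, the first part contributes at most $-\beta HX_y^\beta/3$. If $\delta$ and $\beta$ are small, \eqref{two} gives $\pm N_y\le-m_T\beta HX_y^\beta/6$. Hence
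\[
I\le\beta HX_x^{\beta-1/2}\Big(C-\frac{m_T}6\,\delta^{-1/4}\Big).
\]
We fix $\delta$ so small that this is negative.

Suppose now that $y>\delta x$. For $j>x$,
\[
g^x_j+g^y_j=H\big(\Omega(j,x)+\Omega(j,y)-\Omega(x,y)\big)\ge HX_x^\beta,\qquad\frac1z\kappa_*(j/z)\ge\frac{\delta x}{2j^2}\quad(z=x,y).
\]
So $\langle\kappa_*g^x\rangle_x+\langle\kappa_*g^y\rangle_y\ge\delta HX_x^\beta/4$, and \eqref{two} gives
\[
I\le HX_x^{\beta-1/2}\big(C\beta\delta^{-1/2}-c\delta\big).
\]
This is negative for $\beta$ small.
\end{proof}

\section{Estimate of the differences of $u$.}\label{SecP}
\setcounter{equation}{0}
Write $(\Delta v)_k=v_{k+1}-v_k$ and $p=\Delta u$.

\begin{prop}\label{lip}
On $[0,T]$ we have $|p_k|\le C\sqrt{h/k}$ and $|\dot u_k|\le C$.
\end{prop}

Summing by parts in \eqref{Nk}, we get $N_k=\sum_iG_f(k,i)p_i$, where
\[
G_f(k,i)=\sum_{j=i-k+1}^{i+k}f_j\quad(i\ge k),\qquad G_f(k,i)=-\sum_{j\le i}(f_{k-j}-f_{k+j})\quad(i<k).
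\]
Let $\rho=(k+1)^{-1/2}$ and $\theta_k=\sqrt{1+1/k}-1\le1/(2k)$. Then
\[
\dot p_k=2h^{-1/2}\sum_ia_f(k,i)p_i,\qquad a_f(k,i)=\rho\big(G_f(k+1,i)-G_f(k,i)-\theta_kG_f(k,i)\big),
\]
and
\begin{equation}\label{dG}
G_f(k+1,i)-G_f(k,i)=\begin{cases}f_{i-k}+f_{i+k+1},&i>k,\\ f_{2k+1}-f_{k+1}-2\sum_{j\le k}f_j,&i=k,\\ f_{k-i}+f_{k+i+1}-f_k-f_{k+1},&i<k.\end{cases}
\end{equation}
These coefficients are linear in $f$ and involve only its size. We denote by $G_*,a_*$ those of the sequence $1/j$. They satisfy
\begin{equation}\label{apos}
a_*(k,i)\ge0\quad(i\ne k),\qquad a_*(k,i)\ge\frac\rho{3|i-k|}\quad(0<|i-k|\le k/2).
\end{equation}
Indeed, for $i>k$, convexity gives $\theta_kG_*\le\frac12\big(\frac1{i-k}+\frac1{i+k+1}\big)$. For $i<k$ we have $G_*\le0$, and \eqref{dG} is at least $\frac{2i^2}{k(k+i)(k-i)}$.

We say that a sequence $\bar p$ is \emph{admissible} if $c\le\sqrt i\,\bar p_i\le C$ and $|(\Delta\bar p)_i|\le Ci^{-3/2}$.

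\begin{lem}\label{pert}
Let $\bar p$ be admissible, and let $p'$ be a sequence with $|p'_i|\le\bar p_i$ and $p'_k=\bar p_k$. Suppose that $|u_j-\mu|\le\epsilon(1+j/k)^{1/4}$ for all $j$, where $\mu=0$ or $\mu\ge4\epsilon$. Then
\[
\sum_ia_f(k,i)p'_i\le\mu\sum_ia_*(k,i)\bar p_i+\frac{C\epsilon}k .
\]
\end{lem}
\begin{proof}
Let $e_j=(u_j-\mu)/j$, so that $a_f=\mu a_*+a_e$. We split $a_e(k,i)=s_i+b_i$, where
\[
s_i=\rho\,e_{|i-k|}\quad(0<|i-k|\le k/2),\qquad s_k=-2\rho\sum_{j\le k/2}e_j,
\]
and $s_i=0$ otherwise. For $i\ne k$ we have $\mu a_*(k,i)+s_i\ge0$. This follows from $u\ge0$ if $\mu=0$, and from \eqref{apos} if $\mu\ge4\epsilon$. Therefore
\[
\sum_ia_f(k,i)p'_i\le\mu\sum_ia_*(k,i)\bar p_i+\rho\sum_{j\le k/2}e_j(\bar p_{k+j}+\bar p_{k-j}-2\bar p_k)+\sum_i|b_i|\bar p_i .
\]
The second sum is at most $C\epsilon/k$ because $\bar p$ is admissible. From $|e_j|\le\epsilon(1+j/k)^{1/4}/j$ we get
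\begin{equation}\label{Gb}
|G_e(k,i)|\le C\epsilon\,\pi_i,\qquad\pi_i=\Big(1+\frac ik\Big)^{-3/4}\log\Big(2+\frac k{1+|i-k|}\Big),\qquad\sum_i\frac{\pi_i}{\sqrt i}\le C\sqrt k .
\end{equation}
By \eqref{dG} and \eqref{Gb}, $|b_k|\le C\epsilon\rho$, and $|b_i|\le C\epsilon\rho\,\pi_i/k$ for $i\ne k$. So the third sum is also at most $C\epsilon/k$.
\end{proof}

\begin{lem}\label{barrier}
Let $\beta$ be as in Proposition \ref{osc}. There is an admissible sequence $\bar p$, with constants independent of $h$, such that for $X_k\le1/2$,
\[
\sum_ia_*(k,i)\bar p_i\le\frac1k\big(-cX_k^{\beta/2}+CX_k^{1/2}\big).
\]
\end{lem}
\begin{proof}
Denote $(\mathcal Ap')_k=\sum_ia_*(k,i)p'_i$, so that $\mathcal A\Delta v=\Delta(j^{-1/2}Lv)$. By Lemma \ref{powers}, for $0<\gamma<1$,
\[
\big(\mathcal A\Delta j^\gamma\big)_k=c_\gamma\big(\gamma-\tfrac12\big)k^{\gamma-3/2}+\mathcal O(k^{\gamma-5/2}),\qquad\mathcal A\Delta(-j^{-1})=\Delta j^{-5/2}<0 .
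\]
Let $p^0=\Delta(j^{1/2}+j^{1/4}-C_0j^{-1})$. The first two terms give $(\mathcal Ap^0)_k\le-ck^{-5/4}$ for large $k$. If $C_0$ is large, the third term extends this inequality to all $k$.

Let now $\gamma=(1+\beta)/2$ and $p^1=p^0-\epsilon_1h^{\beta/2}\Delta j^\gamma$, with $\epsilon_1>0$ small. As $h\le1$,
\[
(\mathcal Ap^1)_k\le-ck^{-5/4}-\epsilon_1h^{\beta/2}\big(ck^{\beta/2-1}-Ck^{\beta/2-2}\big)\le-c\epsilon_1X_k^{\beta/2}/k .
\]
We truncate $p^1$ by setting $\bar p_i=p^0_i-\epsilon_1\min(h,1/i)^{\beta/2}(\Delta j^\gamma)_i$. This sequence is admissible for $\epsilon_1$ small, and $0\le\bar p_i-p^1_i\le X_i^{\beta/2}i^{-1/2}\1_{X_i>1}$. Since $a_*(k,i)\le C\rho/i$ for $i\ge2k$, we have for $X_k\le1/2$
\[
\big(\mathcal A(\bar p-p^1)\big)_k\le C\rho\sum_{i>1/h}X_i^{\beta/2}i^{-3/2}\le C\rho\sqrt h\le CX_k^{1/2}/k .\qedhere
\]
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{lip}]
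We show that $|p_k|<P(t)\sqrt h\,\bar p_k$, where $P(t)=P_0e^{C_3t}$. This holds at $t=0$ if $P_0$ is large, because $|p_k(0)|\le\Lambda_0\sqrt{h/k}$. At a first contact at $k$, we apply Lemma \ref{pert} to $p'=\pm p/(P\sqrt h)$.

Let $\xi'>0$ be small. If $X_k\le\xi'$, we take $\mu=u_k\ge m_T$ and $\epsilon=2HX_k^\beta$, as allowed by Proposition \ref{osc}. With Lemma \ref{barrier},
\[
\pm\dot p_k\le\frac{2P}k\big(-cX_k^{\beta/2}+CX_k^\beta\big)<0 .
\]
If $X_k>\xi'$, we take $\mu=0$ and $\epsilon=M_T$, and obtain $\pm\dot p_k\le CP/k\le C\xi'^{-1/2}P\sqrt h\,\bar p_k$. Both cases are contradictory if $C_3>C\xi'^{-1/2}$.

Finally, \eqref{Gb} with $e=f$ gives $|N_k|\le C\sqrt{hk}$, that is, $|\dot u_k|\le C$.
\end{proof}

\section{Proof of Theorem \ref{Th2}.}\label{SecT2}
Uniqueness follows from Proposition \ref{stab}. For the existence, let $u^h(t,X)$ be equal to $u_k(t)$ at $X=X_k$, affine in $\sqrt X$ between these points, and constant on $[0,h]$. By Propositions \ref{upper} and \ref{lip}, the functions $u^h$ are bounded and Lipschitz in $(t,\sqrt X)$ on each strip $[0,T]\times[0,\infty)$, uniformly in $h$. Along a subsequence $h\to0$ they converge locally uniformly on $[0,\infty)^2$ to a function $u\ge0$, with the same bounds and with $u(0,\cdot)=u_0$.

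Let $f=u/X$. By \eqref{mass} and Fatou's lemma, $\Nn(f(t))\le\Nn_0$. Proposition \ref{lower} gives $\lambda(f(t))\ge m(t)$, and Proposition \ref{upper} gives the bound on $X^{1+q}f$.

It remains to pass to the limit in the equation. Since
\[
B_k=\sum_{j<k}\big(f_{k-j}f_j-f_k(f_{k-j}+f_j)\big)+2\sum_{j>k}\big((f_k+f_{j-k})f_j-f_kf_{j-k}\big),
\]
the derivative $\dot u_k=\sqrt{X_k}B_k/h$ is exactly the Riemann sum of mesh $h$ for $X\Q(u^h/X,u^h/X)$ at $X=X_k$. Fix $X>0$ and choose $k$ so that $X_k\to X$. The integrands in \eqref{S3} converge, and they are bounded uniformly in $h$, by the Lipschitz bound near $X$ and because $u^h\le M_T$. By \eqref{mass}, the part of the sum with $X_j>Z$ is $\mathcal O(Z^{-1/2})$ as $Z\to\infty$, uniformly in $h$. Dominated convergence yields
\[
u(t,X)=u_0(X)+\int_0^tX\Q(f(s),f(s))(X)\,ds .
\]
The same bounds show that $\Q(f(s),f(s))(X)$ is continuous in $(s,X)$. So $f$ is a classical solution. \qed

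\section{Proof of Theorem \ref{Th1}.}\label{SecT1}
Let $f$ be any classical solution of \eqref{red} with $f(0)=F_0$. In this Section we write $\lambda(t)=\lambda(f(t))$, $\Nn(t)=\Nn(f(t))$ and $J(t,a)=J(f(t),a)$. By Lemma \ref{point}(i), $\lambda$ is locally Lipschitz. By Lemma \ref{flux} and Fubini's theorem,
\begin{align}
&\Nn(t)+\frac{\pi^2}6\int_0^t\lambda^2(s)ds=\Nn(0),\label{b1}\\
&\int_0^\infty\min(X,a)\sqrt Xf(t)\,dX+\int_0^tJ(s,a)\,ds=\int_0^\infty\min(X,a)\sqrt XF_0\,dX .\label{b2}
\end{align}

\subsection{Existence, uniqueness and conservation laws.}
Suppose that $\lambda(F_0)>0$, and let $f$ be given by Theorem \ref{Th2}. Define
\[
\nu(t)=n_0+\frac{\pi^2}6\int_0^t\lambda^2(s)ds,\qquad\tau=\int_0^t\frac{ds}{\nu(s)},\qquad F(\tau)=f(t),\qquad n(\tau)=\nu(t).
\]
By \eqref{b1}, $n_0\le\nu\le n_0+\Nn(0)$. So $t\mapsto\tau$ is a bi-Lipschitz bijection of $[0,\infty)$. By Lemma \ref{flux}, $(F,n)$ is a classical solution and satisfies \eqref{nlaw}. The lower bound on $\lambda$, the estimate \eqref{asy} and the decay in $X$ follow from Theorem \ref{Th2}.

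Conversely, for any classical solution, \eqref{S2} reads $n'=\frac{\pi^2}6\lambda(F)^2n$, so that $n>0$. In the variable $t$, $F$ is then a classical solution of \eqref{red}, and it equals $f$ by Proposition \ref{stab}. Also $dn/dt=\frac{\pi^2}6\lambda^2$, so $n=\nu$. This proves uniqueness.

The integrand of $J$ vanishes unless $X>a/2$, and $(Y-|X-a|)_+\le\sqrt{XY}$. Hence $0\le J(s,a)\le2\Nn(0)\int_{a/2}^\infty\sqrt Xf(s)dX$. Letting $a\to\infty$ in \eqref{b2} gives \eqref{energy}.

\subsection{Long time behavior.}
The convergence of $\Nn(t)$ to zero is known for weak solutions \cite{KV}; the following argument also gives the rate. We have $J(s,a)\ge\frac a2\big(\int_{3a/4}^{5a/4}f(s)dX\big)^2$, and $\int_t^\infty J(s,a)ds\le a\Nn(t)$ by \eqref{b2}. Cover $(0,b)$ with a geometric sequence of intervals $[3a/4,5a/4]$. By Minkowski's inequality,
\[
\int_t^\infty\Big(\int_0^b\sqrt Xf(s)\,dX\Big)^2ds\le Cb\,\Nn(t),
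\]
where $C$ is now an absolute constant. We bound the mass in $\{X>b\}$ by \eqref{b2}. Since $\Nn$ is nonincreasing,
\[
\Nn(2t)\le\int_0^\infty\min(1,X/b)\sqrt XF_0\,dX+C\sqrt{b\,\Nn(t)/t}.
\]
Letting $t\to\infty$ and then $b\to\infty$ shows that $\Nn(t)\to0$. If $E<\infty$, take $b=\sqrt{Et}$. The function $y(t)=\Nn(t)\sqrt{t/E}$ then satisfies $y(2t)\le C(1+\sqrt{y(t)})$, and it tends to zero as $t\to0$. So it is bounded by an absolute constant. As $t\ge n_0\tau$, the proof of part (a) is complete.

\subsection{End of the proof of Theorem \ref{Th1}.}
Suppose that $\lambda(F_0)=0$ and that a classical solution exists. As above, it gives a classical solution $f$ of \eqref{red} on some interval $[0,T']$, with $\Lambda(f(t))\le\Lambda$. Lemma \ref{point}(i) gives $\lambda(t)\le C\Lambda\int_0^t\lambda$, so $\lambda\equiv0$. Then $\sqrt Xf\le\Lambda$, and $\Nn(t)=\Nn(0)>0$ by \eqref{b1}. Subtracting \eqref{b2} from $a\Nn(t)=a\Nn(0)$,
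\[
\frac1{a^2}\int_0^tJ(s,a)\,ds\le\frac1{a^2}\int_0^a(a-X)\sqrt Xf(t)\,dX\le\frac\Lambda2 .
\]
Restricting the integral that defines $J$ to $Y>a$, we get
\[
\frac{J(s,a)}{a^2}\ge2\int_a^\infty f(s,Y)\int_0^1(1-z)f(s,Y+az)\,dz\,dY .
\]
By Fatou's lemma, for every $t\in(0,T']$,
\[
0<\int_0^t\|f(s)\|^2_{L^2(0,\infty)}ds\le\liminf_{a\to0}\frac1{a^2}\int_0^a(a-X)\sqrt Xf(t)\,dX\le\frac\Lambda2 .
\]
In particular $f(t)\in L^2(0,\infty)$ for some $t>0$. For that $t$, the Cauchy--Schwarz inequality gives $a^{-2}\int_0^a(a-X)\sqrt Xf(t)dX\le\|f(t)\|_{L^2(0,a)}\to0$. This contradiction proves part (b). \qed

\section{Appendix}
\begin{proof}[\upshape\bfseries Proof of Lemma \ref{powers}]
We have $\ell_\gamma(k)=\frac1k\sum_{j\ne k}\Psi(j/k)$, where $\Psi(s)=(s^\gamma-1)\kappa(s)$. For $s<1$, the inequalities $1-s^\gamma\le\gamma\log(1/s)\le\gamma(1-s^2)/(2s)$ give $\Psi\ge-\gamma$. For $s>1$, the inequalities $s^\gamma-1\ge\gamma\log s\ge2\gamma(s-1)/(s+1)$ give $\Psi\ge4\gamma(1+s)^{-2}$. Hence
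\[
\ell_\gamma(k)\ge-\gamma+\int_{1+1/k}^\infty\frac{4\gamma\,ds}{(1+s)^2}\ge\frac\gamma3 .
\]
Since $\Psi(0)=0$ and $\Psi(1^\pm)=\pm\gamma$, the number $\ell_\gamma(k)$ is the sum of the trapezoidal approximations of mesh $1/k$ to $\int_0^1\Psi$ and $\int_1^\infty\Psi$. The function $\Psi''$ is integrable on each of these two intervals, so the error is $\mathcal O(k^{-2})$. Finally,
\[
L(j^{-1})_k=\sum_{j<k}\frac2{k(k+j)}-\sum_{j>k}\frac2{j(j+k)}=\frac2k\sum_{j=k+1}^{2k-1}\frac1j-\frac2k\sum_{j=k+1}^{2k}\frac1j=-\frac1{k^2}.\qedhere
\]
\end{proof}

\end{document}
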